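\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{{\mathbf R}}
\newcommand\EE{{\mathbf E}}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\FF[3]{{}_2\!F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Cp{Cap}
\allowdisplaybreaks

\begin{document}

\title[Shells as energy minimizers]{Spherical shells as minimizers of power-law interaction energies in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the exponents for which the attractive-repulsive power-law energy
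is minimized, in all sufficiently large dimensions, by the uniform measure on a sphere.
Using Moebius maps, we extend the result to exponents proportional to the dimension~$n$.
This proves the conjecture of Clark and Laugesen on ratios of Riesz capacities
for $0\le p<q\le n/6$ and large~$n$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a probability measure on $\RR^n$ and let $-n<\beta<\alpha$. The energy
$$ \cE_{\alpha,\beta}(\mu)=\iint\Big(\frac{|x-y|^\alpha}\alpha-\frac{|x-y|^\beta}\beta\Big)\,d\mu(x)\,d\mu(y), $$
where $r^0/0$ stands for $\log r$, describes particles which repel each other at short distances and
attract each other at long ones. It always has minimizers~\cite{CCP}. The simplest candidates are the
\emph{shells}, by which we mean normalized surface measures on spheres.

The stability of shells under small perturbations was analyzed in \cite{BCLR} and~\cite{BUKB}.
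Much less is known about their global minimality. Davies, Lim and McCann~\cite{DLM} proved it for $\beta=2<\alpha<4$,
and Frank and Matzke~\cite{FM} for
\begin{equation} 2\le\alpha\le4,\qquad 3-n+\frac{n-1}{n+\alpha-3}\le\beta\le2; \label{FM} \end{equation}
in this range there are no other minimizers unless $(\alpha,\beta)=(4,2)$. The proofs depend on the convexity
of the energy on measures with a given barycenter, which goes back to Lopes~\cite{Lo} and is lost outside the strip
$2\le\alpha\le4$. Shu~\cite{Sh} obtained uniqueness of minimizers slightly beyond this strip.
For $\beta>2$, minimizers have finite support~\cite{CFP}.

For which of the remaining exponents the minimizer is a shell has been an open problem.
It is closely related to the conjecture of Clark and Laugesen~\cite{CL} that the ball maximizes the ratio
$\Cp_q(K)/\Cp_p(K)$ of Riesz capacities among compact sets $K\subset\RR^n$ whenever $0\le p<q<n$.
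The case $(p,q)=(n-2,n-1)$, which for $n=2$ is a 1945 conjecture of P\'olya and Szeg\H o, is the subject of
Deng's recent preprint~\cite{De}. We know of no earlier proof for any pair with $0\le p<q<n-2$.

Here we solve the shell problem in high dimensions. For fixed $\beta<\alpha$, shells are minimizers in all
sufficiently large dimensions if and only if
$$ \beta\le2\qquad\text{and}\qquad\alpha+\beta\le6, $$
and apart from $(4,2)$ they are then the only minimizers. The exponents may also grow with the dimension.
For fixed $\alpha$ one can let $\beta$ go down to $-(1-\eta)n$ with any $\eta>0$, which is asymptotically optimal,
and a single bound $n\ge n_0$ serves for the whole triangle $-n/6\le\beta<\alpha\le2$. The conjecture of Clark and
Laugesen follows in the corresponding ranges. We do not compute the thresholds for~$n$, and we make no claim about
low dimensions or about the rest of that conjecture.

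Bounded exponents are handled by a power series expansion of the kernel. To reach exponents of order $n$ we adapt the
idea by which Blaschke and Engli\v s~\cite{BE} proved uniqueness of the Moebius invariant inner product on
$H$-harmonic functions. By summing over the coordinates of a Moebius map $\phi_a$, they obtain a function $F(a)$ in
which $\phi_a$ enters only through its effect on distances, and the Taylor coefficients of $F$ at $a=0$ yield a
recurrence. With minimality in place of invariance, we get a recurrent inequality between the exponents $s$ and $s-2$,
on which an induction can be based. Summing a second variation over the coordinate directions is also the central
device of Frank and Lieb~\cite{FL}.

Section~\ref{dva} reformulates the problem. Section~\ref{tri} contains estimates for the potential of the sphere and the
computation with Moebius maps. The main theorems are stated and proved in Section~\ref{ctyri}, and capacities are
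treated in Section~\ref{pet}.

\section{Notation and preliminaries} \label{dva}
We put $d=n-1$, $p=-\alpha$, $q=-\beta$ and $\rho=|x|^2$, and denote by $\sigma$ the shell on the unit sphere.
For $s<d$ let
$$ I_s(\mu,\nu)=\iint\frac{d\mu(x)\,d\nu(y)}{|x-y|^s},\qquad
J_s=I_s(\sigma,\sigma)=\frac{2^{-s}\,\Gamma(d)\,\Gamma(\frac{d-s}2)}{\Gamma(\frac d2)\,\Gamma(d-\frac s2)}, $$
so that
\begin{equation} J_{s-2}/J_s=4(d-s)/(2d-s). \label{JJ} \end{equation}
We will use the normalized forms
$$ X_s=\frac{I_s}{J_s},\qquad M_s(\mu,\nu)=\frac1{J_s}\iint\frac{|x|^2+|y|^2}{2|x-y|^s}\,d\mu(x)\,d\nu(y), $$
and abbreviate $X_s(\mu,\mu)$ to $X_s(\mu)$, and so on. The potential $u_s(\rho)=J_s^{-1}\int|x-\zeta|^{-s}d\sigma(\zeta)$
is given by the classical formulas
\begin{equation} u_s(\rho)=\frac1{J_s}\FF{\frac s2,\frac s2+1-\frac n2}{\frac n2}\rho\quad(\rho\le1),\qquad
u_s(\rho)=\rho^{-s/2}u_s(1/\rho). \label{hyp} \end{equation}
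Clearly $u_s(1)=1$. For $s<n-2$ the function $u_s$ is $C^1$, and the second formula gives $u_s'(1)=-s/4$.
If $\mu$ is a probability measure and $\omega=\mu-\sigma$, then
\begin{equation} \begin{aligned}
X_s(\mu)-1&=X_s(\omega)+2\int(u_s-1)\,d\mu,\\
M_s(\mu)-1&=M_s(\omega)+2\int\Big(\frac{1+\rho}2\,u_s-1\Big)d\mu .
\end{aligned} \label{split} \end{equation}
For $0<s<n$ and a compactly supported signed measure $\omega$ with $I_s(|\omega|)<\infty$, we have (see~\cite{La})
\begin{equation} I_s(\omega)=c_s\int|\hat\omega(\xi)|^2|\xi|^{s-n}\,d\xi,\qquad
c_s=\frac{\Gamma(\frac{n-s}2)}{2^s\pi^{n/2}\Gamma(\frac s2)}, \label{Fou} \end{equation}
where $\hat\omega(\xi)=\int e^{-i\spr{x,\xi}}d\omega(x)$.

For a function $f$ of $s$, we write $f[p,q]=(f(q)-f(p))/(q-p)$ for the divided difference; for $p=q$ this means
the derivative from the left. Given $p\le q<d$, put
$$ j_s=\frac{2^{-s/2}}{J_s},\qquad w_s(z)=\frac{j_sz^{-s/2}-1}s,\qquad W(z)=w_\bullet(z)[p,q], $$
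with $w_0$ and $W(0)$ defined as limits, and
$$ E_{p,q}(\mu)=\iint W(\tfrac12|x-y|^2)\,d\mu(x)\,d\mu(y). $$
Then $E_{p,q}(\sigma)=0$. For $p<q$, dilation by
\begin{equation} R=(J_q/J_p)^{1/(q-p)} \label{rad} \end{equation}
turns $\cE_{\alpha,\beta}$ into a positive multiple of $E_{p,q}$ plus a constant.

The function $W$ first decreases and then strictly increases, and $W(\infty)>0$. We use the following result
of~\cite{CCP}. If a radial kernel is lower semicontinuous, locally integrable, bounded below and eventually strictly
increasing, and its double integral against some probability measure is less than its limit at infinity, then minimizers
exist and all of them have compact support. This applies to $E_{p,q}$. Varying the density shows that a minimizer satisfies
\begin{equation} \int W(\tfrac12|x-y|^2)\,d\mu(y)=E_{p,q}(\mu)\le0\qquad\text{for $\mu$-a.e. }x. \label{EL} \end{equation}

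Point masses have positive energy. Let $\cM_{p,q}$ consist of all other compactly supported probability measures
with $E_{p,q}(\mu)<\infty$, and put
$$ \Lambda_\mu(s)=\frac1s\log X_s(\mu),\qquad s\le q, $$
the value at $s=0$ being the limit from the left. Then $E_{p,q}(\mu)$ is the divided difference of
$(e^{s\Lambda_\mu(s)}-1)/s$, and dilating $\mu$ by $r$ subtracts $\log r$ from $\Lambda_\mu$. Consider the two statements
\begin{itemize}
\item[(A)] the only minimizers of $E_{p,q}$ are the translates of $\sigma$;
\item[(B)] $\Lambda_\mu[p,q]>0$ for every $\mu\in\cM_{p,q}$ which is not a shell.
\end{itemize}
Dilating so that $\Lambda_\mu(p)=0$, we see that (A) implies (B). For $p<q$ the converse also holds,
because $(e^{st}-1)/s$ increases strictly in $t$, and for $t\ne0$ also in~$s$.

If $p>0$, the minimum of $E_{p,q}$ over the dilates of $\mu$ is $(1-e^{-pq\Lambda_\mu[p,q]})/(pq)$.
Hence $\Lambda_\mu[p,q]$ attains its minimum on $\cM_{p,q}$, and this minimum is at most~$0$.
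We call $\mu$ \emph{normalized} if $\int x\,d\mu=0$ and $\int|x|^2d\mu=1$; in that case $\Lambda_\mu(-2)=0$.
A normalized measure minimizing $\Lambda_\mu[p,q]$ will be called \emph{$(p,q)$-extremal}.

\section{Preparatory calculations} \label{tri}
We start with the potential of the sphere. Convexity in the variable $\rho$ is also used in~\cite{FM}.

\begin{lemma} \label{Lconv}
For $0<s\le n-4$ the function $u_s$ is convex and nonincreasing. In particular $\int u_s\,d\mu\ge1$ for normalized~$\mu$.
\end{lemma}

\begin{proof} Write $A,B;C$ for the parameters in \eqref{hyp}, so that $B\le-1$ and $C-A\ge2$.
By termwise differentiation and Euler's transformation, $J_su_s''$ equals
\begin{gather*}
\frac{(A)_2(B)_2}{(C)_2}\,(1-\rho)^{C-A-B-2}\FF{C-A,C-B}{C+2}\rho\qquad(\rho<1),\\
(A)_2\,\rho^{-A-2}(1-1/\rho)^{C-A-B-2}\FF{C-A-2,C-B}C{\frac1\rho}\qquad(\rho>1).
\end{gather*}
Both are nonnegative, and $u_s$ is $C^1$ and tends to $0$ at infinity. The last claim is Jensen's inequality.
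\end{proof}

\begin{lemma} \label{Lpot}
{\rm(i)} For large $n$, $0<s\le n/6$ and all $\rho\ge0$,
$$ \tfrac12(\rho-1)\,u_s+2\,\partial_su_s\ge0 . $$
{\rm(ii)} Given $\eta>0$, there is $C$ such that for large $n$, $0<s\le(1-\eta)n$ and all $\rho\ge0$,
$$ u_{s-2}\le\Big(\frac{1+\rho}2+C\,\frac{(\rho-1)^2}{\rho+1}\Big)u_s . $$
\end{lemma}

\begin{proof} We have $|x-\zeta|^2=(1+\rho)(1-bt)$, where $t$ is the cosine of the angle between $x$ and $\zeta$ and
$b=2\sqrt\rho/(1+\rho)$. Note that $1-b^2=r^2$ with $r=(\rho-1)/(\rho+1)$. Let $\EE_b$ be the mean with respect to the
probability density on $(-1,1)$ proportional to
$$ e^{-V(t)}=(1-t^2)^{(n-3)/2}(1-bt)^{-s/2}. $$
Put $N=n-3-s$ and let $b<1$. Since $b/(1-bt)\le1/(1-t)$ and $1-bt\ge1-|t|$,
$$ V''\ge N\frac{1+t^2}{(1-t^2)^2}\ge\max\Big(N,\frac N{2(1-bt)^2}\Big). $$
Let $\chi=t/(1-bt)$ and $\theta=(s+2)/(2N)$. The identity $\EE_b(fV')=\EE_bf'$ for $f=(1-t^2)/(1-bt)$ gives
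$$ (n-1)\,\EE_b\chi=(\tfrac s2+1)\,b\,\EE_b\frac{1-t^2}{(1-bt)^2}\le(\tfrac s2+1)\,b\,(1+2b\,\EE_b\chi), $$
whence $0\le\EE_b\chi\le\theta b$. The Brascamp--Lieb inequality $\Var f\le\EE_b(f'^2/V'')$, see~\cite{BL},
gives $\Var\chi\le\frac2N\EE_b(1+b\chi)^2$. Solving for $\Var\chi$, and applying the same inequality to $\log(1-bt)$ and $t$, we get
\begin{equation} \Var\chi\le\frac{2(1+\theta)^2}{N-2},\qquad\Var\log(1-bt)\le\frac{2b^2}N,\qquad\Var t\le\frac1N . \label{var} \end{equation}

For (i), let $G(b)=\EE_b\log(1-bt)$. Then $-2\partial_s\log u_s=\log\frac{1+\rho}2+G(b)-G(1)$, and by~\eqref{var}
$$ -G'(b)=\EE_b\chi-\frac s2\Cov(\log(1-bt),\chi)\le b\Big(\theta+\frac{s(1+\theta)}{N-2}\Big). $$
For $s\le n/6$ the last bracket is at most $0.32+o(1)<\frac13$. Thus $G(b)-G(1)\le r^2/6$, whereas
$$ \frac{\rho-1}2-\log\frac{1+\rho}2=r^2\int_0^1\frac{\tau\,d\tau}{(1-r\tau)^2}\ge(\log2-\tfrac12)\,r^2\ge\frac{r^2}6 . $$

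For (ii), let $G(b)=\EE_b(1-bt)$. Then $u_{s-2}/u_s=\frac{1+\rho}2\,G(b)/G(1)$, and $G(1)=2(d-s)/(2d-s)$ is bounded away
from zero. By \eqref{var}, $G'(b)=-\EE_bt-\frac{sb}2\Cov(t,\chi)$ is bounded. Hence $G(b)-G(1)\le C(1-b)\le Cr^2$.
\end{proof}

\begin{lemma} \label{LH}
Let $2<s<d$, let $\omega$ be as in \eqref{Fou}, and put $H=(\frac s2-1)(d-\frac s2)$. Then
$$ M_s(\omega)\ge\frac{c_s}{J_s}\int\frac H{|\xi|^2}\,|\hat\omega|^2|\xi|^{s-n}\,d\xi=\frac{d-s}{n-s}\,X_{s-2}(\omega). $$
\end{lemma}

\begin{proof} We have $J_sM_s(\omega)=\sum_jI_s(x_j\omega)+\frac12I_{s-2}(\omega)$. By \eqref{Fou} and Hardy's inequality on each ray,
$$ \sum_jI_s(x_j\omega)=c_s\int|\nabla\hat\omega|^2|\xi|^{s-n}d\xi\ge(\tfrac s2-1)^2c_s\int|\hat\omega|^2|\xi|^{s-n-2}d\xi . $$
It remains to use $c_{s-2}=(s-2)(n-s)c_s$ and~\eqref{JJ}.
\end{proof}

From now on we write $m_s=M_s(\mu)/X_s(\mu)$.

\begin{corollary} \label{Cmom}
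For large $n$, $50\le p\le n/6$ and normalized $\mu\in\cM_{p,p}$,
$$ 1-m_p\le2p\,\Lambda_\mu'(p)+4\Lambda_\mu(p). $$
\end{corollary}

\begin{proof} Consider the quadratic form $Q=M_p+2\partial_pX_p-(1-\frac2p)X_p$, and let $\omega=\mu-\sigma$ and $\gamma_s=c_s/J_s$.
We may differentiate \eqref{Fou} from the left, by monotone convergence on $|\xi|>1$. By Lemma~\ref{LH},
$Q(\omega)$ is at least the integral of $\gamma_p|\hat\omega|^2|\xi|^{p-n}$ against
$$ \frac H{|\xi|^2}+\log|\xi|^2-1+\frac{2\gamma_p'}{\gamma_p}+\frac2p\ \ge\ \log H+\frac{2\gamma_p'}{\gamma_p}+\frac2p . $$
The digamma function satisfies $\psi(t)\le\log t-\frac1{2t}$ and $\psi(t+\frac12)-\psi(t)\le\frac1t$. Therefore
\begin{align*}
\log H+\frac{2\gamma_p'}{\gamma_p}&=\log H-\psi(\tfrac p2)-\psi(d-\tfrac p2)-\psi(\tfrac{n-p}2)+\psi(\tfrac{d-p}2)\\
&\ge\log\Big(1-\frac2p\Big)+\frac1p-\frac2{d-p}\ge-\frac2p ,
\end{align*}
and $Q(\omega)\ge0$. Next, $Q(\sigma)=2/p$, and by Lemmas \ref{Lconv} and~\ref{Lpot}(i),
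$$ Q(\mu,\sigma)=\int\Big(\frac{\rho-1}2u_p+2\partial_pu_p+\frac2pu_p\Big)d\mu\ge\frac2p . $$
Hence $Q(\mu)=Q(\omega)+2Q(\mu,\sigma)-Q(\sigma)\ge2/p$. Dividing by $X_p(\mu)=e^{p\Lambda_\mu(p)}$ gives
$$ 1-m_p\le2\Lambda_\mu(p)+2p\Lambda'_\mu(p)+\tfrac2p(1-e^{-p\Lambda_\mu(p)}), $$
and the last term is at most $2\Lambda_\mu(p)$.
\end{proof}

We now come to the recurrence. For small $a\in\RR^n$ let $[x,a]=1-2\spr{x,a}+|x|^2|a|^2$. The Moebius map
$$ \phi_a(x)=\frac{a|x-a|^2+(1-|a|^2)(a-x)}{[x,a]} $$
satisfies the standard identity
\begin{equation} |\phi_a(x)-\phi_a(y)|^2=\frac{(1-|a|^2)^2|x-y|^2}{[x,a][y,a]}, \label{Moeb} \end{equation}
which on the unit sphere is Lemma~1 of~\cite{BE}.

\begin{proposition} \label{Prec}
Let $0<p\le q<d$, let $\mu$ be $(p,q)$-extremal, and put $\varepsilon_s=1-X_{s-2}(\mu)/X_s(\mu)$. Then
$(1-m_p)/p=(1-m_q)/q=:\kappa$, and
\begin{equation} \Big(\frac{(2d-s)(d-s)}s\,\varepsilon_s\Big)[p,q]\ \ge\ -\frac{7d+1-2p-2q}2\,\kappa . \label{rec} \end{equation}
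Moreover, the potentials $U_s(x)=I_s(\mu)^{-1}\int|x-y|^{-s}d\mu(y)$ satisfy
\begin{equation} (U_q-1)/q=(U_p-1)/p\qquad\mu\text{-a.e.} \label{ELU} \end{equation}
\end{proposition}

\begin{proof} Note that $\int(U_s-1)\,d\mu=0$. Varying the density of $\mu$ therefore shows that
$s^{-1}\int f\,(U_s-1)\,d\mu$ has zero divided difference for every bounded~$f$. This gives \eqref{ELU}.
Taking $f=|x|^2$ and $f=x_j$, we see that
$$ \kappa_s=(1-m_s)/s\qquad\text{and}\qquad b_s/s,\quad\text{where } b_s=\int x\,U_s\,d\mu, $$
have zero divided differences.

Let $\mu_a$ be the image under $\phi_a$ of the probability measure proportional to $[x,a]^{-d}\,d\mu(x)$. By~\eqref{Moeb},
$$ I_s(\mu_a)=(1-|a|^2)^{-s}\Big(\int[x,a]^{-d}d\mu\Big)^{-2}\iint\frac{([x,a][y,a])^{s/2-d}}{|x-y|^s}\,d\mu(x)\,d\mu(y). $$
As $\mu$ has compact support, $F(a)=\Lambda_{\mu_a}[p,q]$ is smooth near $a=0$, where it has a minimum.
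At $a=0$ the function $\log[x,a]$ has gradient $-2x$ and Laplacian $2(n-2)|x|^2$. Thus
$\nabla_a\Lambda_{\mu_a}(s)|_{a=0}=-2b_s+4d\,b_s/s$, and $\nabla F(0)=0$ shows that $b_s$ too has zero divided difference.
Hence $b_p=b_q=0$.

Now sum the second derivatives over the coordinates of~$a$. Using $|x+y|^2=2|x|^2+2|y|^2-|x-y|^2$, we obtain
\begin{align*}
s\,\Delta_a\Lambda_{\mu_a}(s)\big|_{a=0}&=2ns+4d(n-2)-8d^2+2(s-2d)(n-2)m_s\\
&\qquad+(s-2d)^2\Big(4m_s-\frac{I_{s-2}(\mu)}{I_s(\mu)}-4|b_s|^2\Big).
\end{align*}
Substitute $m_s=1-s\kappa_s$ and $I_{s-2}(\mu)/I_s(\mu)=(1-\varepsilon_s)J_{s-2}/J_s$.
By \eqref{JJ}, the terms free of $\kappa_s,\varepsilon_s,b_s$ cancel, and
\begin{align*}
\Delta_a\Lambda_{\mu_a}(s)\big|_{a=0}&=\frac{4(2d-s)(d-s)}s\,\varepsilon_s-\frac{4(s-2d)^2}s|b_s|^2\\
&\qquad-\big(2(s-2d)(n-2)+4(s-2d)^2\big)\kappa_s .
\end{align*}
The divided differences of the second and third terms are $0$ and $(14d+2-4p-4q)\kappa$. So $\Delta F(0)\ge0$ is~\eqref{rec}.
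\end{proof}

\section{Minimality of shells} \label{ctyri}
Our first main result concerns fixed exponents. At the one point $(4,2)$ which it omits, shells are minimizers by~\cite{FM}.

\begin{theorem} \label{T1}
Let $\beta<\alpha$ be real numbers, and let $n$ be sufficiently large.

{\rm(i)} If $\beta\le2$, $\alpha+\beta\le6$ and $(\alpha,\beta)\ne(4,2)$, then the minimizers of $\cE_{\alpha,\beta}$
are precisely the shells of radius~\eqref{rad}.

{\rm(ii)} If $\beta>2$ or $\alpha+\beta>6$, then no shell is a minimizer.
\end{theorem}

\begin{proof} Part (ii) is a linear instability of the kind studied in~\cite{BUKB}. Among shells, $\sigma$ has the least energy $E_{p,q}$.
Let $Y$ be a real spherical harmonic of degree $l\ge1$ and unit norm, and let $t$ be small.
By the Funk--Hecke formula, $X_s((1+tY)\sigma)=1+t^2(\frac s2)_l/(d-\frac s2)_l$. Hence
$$ E_{p,q}((1+tY)\sigma)=\frac{t^2}2\Big(\frac{(\frac s2+1)_{l-1}}{(d-\frac s2)_l}\Big)[p,q]. $$
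If $p+q<-6$, take $l=3$; the divided difference is asymptotic to $(p+q+6)/(4n^3)<0$.
Otherwise $-4<p<q<-2$. The fraction is then negative and of exact order $l^{s-d}$ at $s=p,q$ as $l\to\infty$,
so the energy is negative for large~$l$.

For (i) we prove a little more: \emph{on each compact subset of}
$$ \Omega=\{(p,q):\ p\le q,\ q\ge-2,\ p+q\ge-6\}\setminus\{(-4,-2)\}, $$
\emph{statement {\rm(A)} holds for all large $n$.} If not, there are $n\to\infty$, points $(p,q)\to(p_*,q_*)$ in $\Omega$,
and minimizers $\mu\ne\sigma$ with barycenter~$0$. All limits refer to this sequence, and $c,C$ denote positive constants independent of~$n$.

\emph{Step 1: the kernel.} By Stirling's formula, $j_s=1-s(s+2)/(8n)+O(n^{-2})$, locally uniformly in complex~$s$.
So $W$ converges with all derivatives, locally uniformly on $z>0$, to the divided difference $W_*$ of $(z^{-s/2}-1)/s$ at $p_*,q_*$.
We have $W_*(1)=0$, $W_*''(1)=\frac14$, and $W_*(z)>0$ for $z\ne1$. For $k\ge2$ put
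$$ f_k=(-1)^kW^{(k)}(1)=\big(\tfrac12j_s(\tfrac s2+1)_{k-1}\big)[p,q]. $$
We claim that
\begin{equation} \lim f_k>0\quad(k\ne3),\qquad f_3\ge c/n. \label{fk} \end{equation}
Let $x=\frac{p_*}2+1$, $y=\frac{q_*}2+1\ge0$ and $l=k-1$. If $x\ge0$, the limit is positive because $(t)_l$ has positive
derivative for $t\ge0$. If $-1<x<0$, or if $x<0$ and $l=1$, then $(x)_l<0\le(y)_l$. In the remaining case $l\ge2$ and $x=-1-t$,
where $0\le t\le y$ and $y>0$. Then
$$ |(x)_l|=t(t+1)\prod_{i=1}^{l-2}|t-i|\le(t)_l\le(y)_l , $$
with equality throughout only if $l=2$ and $t=y$. This leaves only the case $k=3$, $p_*+q_*=-6$. There
$$ 2f_3=\tfrac14(p+q+6)\,j_p+(\tfrac q2+1)_2\;j[p,q]\ge c/n, $$
since $q_*>-2$ and $n\,j[p,q]\to\frac12$. This proves \eqref{fk}.

Let $\varpi(\tau)$ be the divided difference of $\varpi_s(\tau)=j_s\tau^{s/2-1}/(2\Gamma(\frac s2+1))$. For all $k$ beyond some fixed $k_0$,
\begin{equation} (-1)^kW^{(k)}(z)=\int_0^\infty\tau^ke^{-\tau z}\varpi(\tau)\,d\tau . \label{Lap} \end{equation}
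There is $T_0\ge1$ such that $\varpi(\tau)$ and its limit are positive for $\tau\ge T_0$. Indeed, if $p_*\le-4$, then $q_*>-2$ and
$\varpi_q$ dominates $\varpi_p$. If $p_*>-4$, note that $\varpi_s<0$ for $-4<s<-2$, that $\varpi_{-2}=0$, and that
$\partial_s\varpi_s>0$ on $[-2,q_*+1]$ for large $\tau$, because the digamma function is bounded above on bounded subsets of $(0,\infty)$.

Put $T=3T_0$. Since $\int_0^T\tau^ke^{-\tau}\varpi\,d\tau\ge c(2T_0)^k-CT_0^k$, we can fix $k_1>\max(k_0,3)$ so that this integral is
at least $1$ for $k\ge k_1$. Define
$$ F_k(t)=\begin{cases}(-1)^kW^{(k)}(1+\frac t2),&0\le k<k_1,\\[2pt]
\int_0^T\tau^ke^{-\tau(1+t/2)}\varpi(\tau)\,d\tau,&k\ge k_1.\end{cases} $$
Then $F_k(0)\ge c$ for all $k\ge2$, $k\ne3$. For $|t|\le1$, the function $F_k$ and its first three derivatives are bounded by $CT^k$.

\emph{Step 2: localization.} By the shape of $W$ and its convergence to $W_*$, we have $W\ge-o(1)$ everywhere, and
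$W\ge c_\delta>0$ for $|z-1|\ge\delta$. Hence \eqref{EL} gives, for each $\delta>0$,
$$ \mu\{y:\ |\tfrac12|x-y|^2-1|\ge\delta\}=o(1) $$
uniformly for $\mu$-a.e.~$x$. Any two such points $x$ lie within $\frac32$ of a common point $y$, so the support of $\mu$ has
diameter at most~$3$. Therefore $\int(\frac12|x-y|^2-1)^2d\mu(y)=o(1)$ uniformly. As the barycenter is $0$, we get
$|x|^2+\int|y|^2d\mu=2+o(1)$. It follows that $h(x):=|x|^2-1\to0$ uniformly on the support, and then that
$\iint\spr{x,y}^2d\mu\,d\mu\to0$. Put
$$ v=\int h^2\,d\mu,\qquad\theta_k=\Big(\iint\spr{x,y}^{2k}d\mu\,d\mu\Big)^{1/2}, $$
so that $\theta_1=o(1)$ and $\theta_k\le2^k\theta_1$ for $k\ge1$.

\emph{Step 3: the linear term.} With $\omega=\mu-\sigma$ we have $E_{p,q}(\mu)=2\int\Psi\,d\mu+E_{p,q}(\omega)$, where
$$ \Psi(\rho)=\Big(\frac{u_s(\rho)-1}s\Big)[p,q]=\int W\Big(\frac{1+\rho}2-\sqrt\rho\,\zeta_1\Big)d\sigma(\zeta). $$
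The first expression shows that $\Psi(1)=\Psi'(1)=0$. In the second, $\zeta_1\to0$ in measure, the argument of $W$ is at least
$\sqrt\rho(1-\zeta_1)$, and each fixed negative moment of $1-\zeta_1$ stays bounded. Differentiating twice and using uniform
integrability, we get $\Psi''(\rho)\to\frac14W_*''(1)$ as $n\to\infty$ and $\rho\to1$. Thus
\begin{equation} 2\int\Psi\,d\mu=(\tfrac1{16}+o(1))\,v. \label{lin} \end{equation}

\emph{Step 4: the quadratic term.} By \eqref{Lap}, $W(z)-\int_T^\infty e^{-\tau z}\varpi\,d\tau$ is an entire function.
Substitute $z=1+\frac12(h(x)+h(y))-\spr{x,y}$, and expand this function and each $e^{-\tau z}$, $\tau>T$, in powers of $\spr{x,y}$.
Every term in the expansion of $e^{-\tau z}$ is a positive definite kernel, so we may discard those with $k\ge k_1$. This gives
$$ E_{p,q}(\omega)\ge\sum_{k=0}^\infty\frac{Q_k}{k!},\qquad Q_k=\iint F_k(h(x)+h(y))\spr{x,y}^k\,d\omega(x)\,d\omega(y). $$
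Introduce the tensors
$$ V_k=\int x^{\otimes k}\,d\omega,\qquad G_k=\int(F_k(h)-F_k(0))\,x^{\otimes k}\,d\mu . $$
We have $F_k(t+t')-F_k(t)-F_k(t')+F_k(0)=tt'F_k''(\xi)$ for some $|\xi|\le|t|+|t'|$, and $h$ vanishes on the unit sphere. Hence
$$ Q_k=F_k(0)|V_k|^2+2\spr{V_k,G_k}+R_k, $$
where, by the Cauchy--Schwarz inequality,
$$ |R_k|\le CT^kv\,\theta_k,\qquad|G_k|^2\le CT^{2k}v\,\theta_k\qquad(k\ge1), $$
while $R_0=\frac14f_2(\int h\,d\mu)^2+o(1)v\ge-o(1)v$. Also $V_0=V_1=0$. For $k\ge2$, $k\ne3$, we get
$Q_k\ge c|V_k|^2-C(2T^2)^kv\,\theta_1$. Summing over $k$ and using \eqref{fk}, \eqref{lin} and $E_{p,q}(\mu)\le0$, we arrive at
\begin{equation} v+\frac{|V_3|^2}n+\sum_{k\ne3}\frac{|V_k|^2}{k!}\le C\,|V_3|\,(v\theta_3)^{1/2}. \label{fin} \end{equation}
Let $S=|V_4|+|V_6|$. Since $\theta_k=|\int x^{\otimes2k}d\mu|$ and $\iint\spr{x,y}^{2k}d\sigma\,d\sigma=O(n^{-k})$, we have
$\theta_2\le S+C/n$ and $\theta_3\le S+Cn^{-3/2}$. Moreover $|V_3|^2=\iint\spr{x,y}^3d\mu\,d\mu\le\theta_1\theta_2$.
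Absorbing $v$ in \eqref{fin}, we get
$$ S^2\le C|V_3|^2\theta_3\le C\theta_1(S+1/n)^2 . $$
So $S=o(1/n)$ and $\theta_3=o(1/n)$. The right-hand side of \eqref{fin} is then at most $o(1)(v+|V_3|^2/n)$, and all $V_k$ must vanish.
Thus $\mu$ and $\sigma$ have the same moments, so $\mu=\sigma$, a contradiction.
\end{proof}

Our second main result lets the exponents grow with the dimension.

\begin{theorem} \label{T2}
The minimizers of $\cE_{\alpha,\beta}$ are precisely the shells of radius \eqref{rad} in each of the following cases.

{\rm(i)} $-n/6\le\beta<\alpha\le2$ and $n\ge n_0$, where $n_0$ is an absolute constant.

{\rm(ii)} $\alpha,\beta$ are as in Theorem~{\rm\ref{T1}(i)}, $\beta\ge-(1-\eta)n$ with $\eta>0$, and $n\ge n_1$,
where $n_1$ depends only on $\alpha$ and~$\eta$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}] It suffices to prove (B) for the pairs $(p,p)$ with $-2\le p\le n/6$, since
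integration then gives (B) for $-2\le p<q\le n/6$. For $p\le50$ this is contained in the preceding proof.
Assume that it holds for $p\le P$, where $P\ge50$. Put
$$ \delta=\sup\{-\Lambda_\mu'(p):\ P<p\le\min(P+2,n/6),\ \mu\in\cM_{p,p}\}\ge0 . $$
This is finite, because $s^{-1}\log I_s(\mu)$ is nondecreasing by H\"older's inequality.

Take $p$ in this range and a $(p,p)$-extremal $\mu$. Write $\Lambda=\Lambda_\mu$ and
$$ \lambda=\Lambda(p-2),\qquad g(s)=s\Lambda(s)-(s-2)\Lambda(s-2),\qquad g=g(p),\qquad K=1-m_p . $$
By extremality $\Lambda'(p)\le0$. By the induction hypothesis, $\Lambda'(p-2)\ge0$ and $\lambda\ge\Lambda(-2)=0$,
with $\lambda=0$ only for a shell. The definition of $\delta$ and Corollary~\ref{Cmom} give
\begin{equation} g\ge2\lambda-2p\delta,\qquad K\le\min(1,\,4\lambda+4g/p). \label{gK} \end{equation}
Since $\varepsilon_s=1-e^{-g(s)}$ and $\kappa=K/p$, inequality \eqref{rec} reads
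$$ p\,g'(p)\ge(1+A)(e^g-1)-BKe^g, $$
where
$$ A=\frac{p(3d-2p)}{(2d-p)(d-p)},\qquad B=\frac{p(7d+1-4p)}{2(2d-p)(d-p)} . $$
Here $A\le B\le2A$, and $B\le\frac{19}{55}+o(1)<\frac7{20}$ for $p\le n/6$. On the other hand,
$$ p\,g'(p)-g=p^2\Lambda'(p)-2\lambda-p(p-2)\Lambda'(p-2). $$
With $N=e^g-1-g\ge0$, we conclude that
\begin{equation} 0\ge p^2\Lambda'(p)\ge2\lambda+N+Ag-BKe^g . \label{key} \end{equation}

Suppose that $g>0$, and let $K_+=\max(K,0)\le1$. Then
$K_+g\le\frac13K_+^2+\frac34g^2\le\frac13K_++\frac32N$. By~\eqref{gK},
$$ BKe^g\le B\Big(\frac43K_++\frac52N\Big)\le\frac{28}{15}\lambda+\frac{16B}{3p}\,g+\frac78N<2\lambda+Ag+N, $$
contradicting \eqref{key}. Hence $g\le0$.

Now $BKe^g\le2\lambda$, so \eqref{key} and \eqref{gK} give $p^2\Lambda'(p)\ge Ag\ge-2Ap\delta$.
Thus $-\Lambda'(p)\le\delta/2$ for all $p$ in our range and all extremal $\mu$, which forces $\delta=0$.
Finally $2\lambda\le g\le0$ by \eqref{gK}, so every extremal measure is a shell. This completes the induction.
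\end{proof}

\begin{proof}[Proof of {\rm(ii)}] The case $\alpha=4$ is covered by \eqref{FM}, so let $\alpha\ne4$. Fix $P=|\alpha|+4$.
By the proof of Theorem~\ref{T1}, (B) holds for all the pairs $(-\alpha,q)$ in question with $q\le P$.
By part (i), it holds for $(P,q)$ with $P<q\le n/6$. It is therefore enough to prove (B) for $(P,q)$ with $n/6<q\le(1-\eta)n$.
By induction in steps of length~$2$, we may assume it for $(P,q-2)$. Below, constants and $o(1)$ terms depend on $P$ and $\eta$, but not on~$q$.

Let $\mu$ be $(P,q)$-extremal, $\Lambda=\Lambda_\mu$ and $\lambda=\Lambda(P)$. By part (i), $\lambda\ge0$, with equality only for a shell.
So we must show that $\lambda=0$. We have
$$ \Lambda(P-2)\le\lambda,\qquad\Lambda(q)\le\lambda\le\Lambda(q-2), $$
and consequently $\varepsilon_q\le1-e^{-2\lambda}\le\varepsilon_P$. By \eqref{rec},
$$ \frac{(q-P)(7d+1-2P-2q)}2\,\kappa\ge\Big(\frac{(2d-P)(d-P)}P-\frac{(2d-q)(d-q)}q\Big)(1-e^{-2\lambda}). $$
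Hence $\kappa\ge(1-e^{-2\lambda})/(4P)$ for large~$n$. Since $q\kappa=1-m_q\le1$, we get $\lambda=o(1)$ and
\begin{equation} q\lambda\le4P(1-m_q),\qquad X_q(\mu)\le e^{q\lambda}\le e^{4P}. \label{low} \end{equation}

We now bound $1-m_q$ from above. Put $\omega=\mu-\sigma$, $t=q(\rho-1)/4$ and $D=u_q-1+t$.
By Lemma~\ref{Lconv}, $D$ is convex and nonnegative, and by~\eqref{split}
$$ X_q(\mu)-1=X_q(\omega)+2\int D\,d\mu, $$
both terms being nonnegative. We claim that
\begin{equation} \int\frac{(\rho-1)^2}{\rho+1}\,u_q\,d\mu\le o(1)\,(X_q(\mu)-1). \label{err} \end{equation}
For unit vectors $\zeta,\zeta'$ we have $|\sqrt\rho\,\zeta'-\zeta|^2=\sqrt\rho\,|\zeta'-\zeta|^2+(\sqrt\rho-1)^2$.
Jensen's inequality for the measure $J_q^{-1}|\zeta'-\zeta|^{-q}d\sigma(\zeta)$, together with \eqref{JJ}, gives
\begin{equation} u_q\ge\Big(\sqrt\rho+(\sqrt\rho-1)^2\frac{J_{q+2}}{J_q}\Big)^{-q/2}\ge e^{-t-Ct^2/n}. \label{Jen} \end{equation}
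So $D\ge t^2/4$ for $|t|\le1$, and by convexity $D\ge\frac14\min(t^2,|t|)$ everywhere.
If $\rho\ge1$, then $u_q\le1$, and the integrand in \eqref{err} is at most $\min((\rho-1)^2,\rho-1)\le CD/n$.
If $1-n^{-2/3}\le\rho\le1$, it is at most $(\rho-1)^2(1+|t|+D)\le Cn^{-4/3}D$.

It remains to estimate $Y=\int u_q\,d\nu$, where $\nu$ is the restriction of $\mu$ to $\{\rho<1-n^{-2/3}\}$.
On this set $u_q\ge\exp(cn^{1/3})$, by \eqref{Jen} and monotonicity. By contrast, the potential of $\mu$ is small.
Indeed, $I_q(\mu)^{1/q}/I_P(\mu)^{1/P}\le J_q^{1/q}/J_P^{1/P}\le2$, since $J_q=1/u_q(0)\le1$ and $J_P\ge2^{-P}$.
So \eqref{ELU} and H\"older's inequality give $U_q\le qU_P\le2^Pq\,U_q^{P/q}$, whence $U_q\le Cn^2$ $\mu$-a.e. By~\eqref{low},
$$ X_q(\nu)\le X_q(\nu,\mu)\le Cn^2\,\nu(\RR^n)\le o(1)\,Y . $$
The Cauchy--Schwarz inequality for the positive definite form $X_q$ now yields
$$ Y=X_q(\nu,\mu)-X_q(\nu,\omega)\le o(1)\,Y+\big(o(1)\,Y\,X_q(\omega)\big)^{1/2}. $$
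Thus $Y\le o(1)X_q(\omega)$, and \eqref{err} is proved.

Combining \eqref{split}, Lemmas \ref{Lconv}, \ref{Lpot}(ii) and \ref{LH}, and \eqref{err}, we obtain
$$ M_q(\mu)-1\ge\frac{d-q}{n-q}\,(X_{q-2}(\mu)-1)-o(1)\,(X_q(\mu)-1). $$
Here $(d-q)/(n-q)=1-o(1)$, and $X_{q-2}(\mu)=(1-\varepsilon_q)X_q(\mu)\ge(1-2\lambda)X_q(\mu)$. Dividing by $X_q(\mu)$ gives
$$ 1-m_q\le2\lambda+o(1)\,(1-1/X_q(\mu))\le o(1)\,q\lambda . $$
For large $n$ this is compatible with \eqref{low} only if $\lambda=0$.
\end{proof}

\begin{remark} Restrictions of this kind are necessary. If $\sigma$ minimizes $E_{p,q}$, then moving a little mass to a neighborhood
of the origin shows that $(1/J_s-1)/s$ has a nonnegative divided difference at $p,q$. Since $\log J_s$ is strictly convex and
vanishes at $0$ and $n-2$, this function is positive exactly for $s<n-2$. For $q\ge d$, shells have infinite energy.
So no shell is a minimizer if $\beta\le2-n<\alpha$, and the range in (ii) is asymptotically optimal.

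Furthermore, at $s=\theta n$ we have $(\log J_s)'\to\frac12\log\frac{2-\theta}{4(1-\theta)}$, which is positive for $\theta>\frac23$.
Hence the constant $\frac16$ in (i) cannot be replaced by any number greater than~$\frac23$. We do not know its best value.
\end{remark}

\section{The case of capacities} \label{pet}
Following \cite{CL}, define the Riesz capacity of a compact set $K\subset\RR^n$ by
$$ \Cp_s(K)=\sup_\mu I_s(\mu)^{-1/s}\quad(s\ne0),\qquad\Cp_0(K)=\sup_\mu\exp\iint\log|x-y|\,d\mu\,d\mu, $$
where $\mu$ runs over the probability measures on~$K$. The supremum is attained, and a measure attaining it is called an
$s$-equilibrium measure. For $-2\le s\le n-2$, the shell $\sigma$ is an $s$-equilibrium measure of the closed unit ball $B^n$;
see \cite[Section~4.6]{BHS}. In this range, therefore,
\begin{equation} \Cp_s(K)/\Cp_s(B^n)=\sup_\mu e^{-\Lambda_\mu(s)}. \label{cap} \end{equation}

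\begin{corollary} Let $-2\le p<q$. Suppose that $q\le n/6$ and $n\ge n_0$, or that $q\le(1-\eta)n$ with $\eta>0$ and $n$ is
sufficiently large in terms of $p$ and~$\eta$. Then every compact $K\subset\RR^n$ with $\Cp_p(K)>0$ satisfies
$$ \frac{\Cp_q(K)}{\Cp_p(K)}\le\frac{\Cp_q(B^n)}{\Cp_p(B^n)} . $$
Equality holds if and only if some shell is both a $p$- and a $q$-equilibrium measure of~$K$.
\end{corollary}

\begin{proof} We may assume $\Cp_q(K)>0$. Let $\mu$ be a $q$-equilibrium measure of~$K$. By Theorem~\ref{T2}, statement (B) holds for $(p,q)$.
So \eqref{cap} gives
$$ \frac{\Cp_q(K)}{\Cp_q(B^n)}=e^{-\Lambda_\mu(q)}\le e^{-\Lambda_\mu(p)}\le\frac{\Cp_p(K)}{\Cp_p(B^n)} . $$
The first inequality is an equality exactly when $\mu$ is a shell, and the second exactly when $\mu$ is a $p$-equilibrium measure.
\end{proof}

\begin{thebibliography}{BUKB}

\bibitem[BCLR]{BCLR} D. Balagu\'e, J.A. Carrillo, T. Laurent, G. Raoul, \emph{Nonlocal interactions by repulsive-attractive
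potentials: radial ins/stability}, Physica D 260 (2013), 5--25.

\bibitem[BE]{BE} P. Blaschke, M. Engli\v s, \emph{Uniqueness of $H$-harmonic Moebius invariant inner products on the ball},
arXiv preprint, 2024.

\bibitem[BHS]{BHS} S.V. Borodachov, D.P. Hardin, E.B. Saff, \emph{Discrete energy on rectifiable sets}, Springer, 2019.

\bibitem[BL]{BL} H.J. Brascamp, E.H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[BUKB]{BUKB} J.H. von Brecht, D. Uminsky, T. Kolokolnikov, A.L. Bertozzi, \emph{Predicting pattern formation in particle
interactions}, Math. Models Methods Appl. Sci. 22 (2012), 1140002.

\bibitem[CCP]{CCP} J.A. Ca\~nizo, J.A. Carrillo, F.S. Patacchini, \emph{Existence of compactly supported global minimisers for the
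interaction energy}, Arch. Ration. Mech. Anal. 217 (2015), 1197--1217.

\bibitem[CFP]{CFP} J.A. Carrillo, A. Figalli, F.S. Patacchini, \emph{Geometry of minimizers for the interaction energy with mildly
repulsive potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1299--1308.

\bibitem[CL]{CL} C. Clark, R.S. Laugesen, \emph{Maximizing Riesz capacity ratios: conjectures and theorems}, arXiv:2410.14809.

\bibitem[DLM]{DLM} C. Davies, T. Lim, R.J. McCann, \emph{Classifying minimum energy states for interacting particles: spherical shells},
SIAM J. Appl. Math. 82 (2022), 1520--1536.

\bibitem[De]{De} Z. Deng, \emph{A proof of a P\'olya--Szeg\H o conjecture: a PDE approach to capacity inequalities}, arXiv:2611.26633.

\bibitem[FL]{FL} R.L. Frank, E.H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group},
Ann. of Math. 176 (2012), 349--381.

\bibitem[FM]{FM} R.L. Frank, R.W. Matzke, \emph{Minimizers for an aggregation model with attractive-repulsive interaction},
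Arch. Ration. Mech. Anal. 249 (2025).

\bibitem[La]{La} N.S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem[Lo]{Lo} O. Lopes, \emph{Uniqueness and radial symmetry of minimizers for a nonlocal variational problem},
Commun. Pure Appl. Anal. 18 (2019), 2265--2282.

\bibitem[Sh]{Sh} R. Shu, \emph{Extended convexity and uniqueness of minimizers for interaction energies}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
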